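\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Prob}{\operatorname{\mathsf{Prob}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\title{\bf The critical exponent for flocking in noisy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Agents that keep averaging their states tend to reach a consensus, and one would like to know how much of this tendency survives random errors. For flocks, the usual setting is the model of Cucker and Smale~\cite{CS}. Cucker and Mordecki~\cite{CM} added noise to it. In their system $k\ge2$ birds move in $\R^3$, with time step $h$, according to
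\begin{equation}\tag{D}\label{D}
\begin{aligned}
x_i[t+1]&=x_i[t]+hv_i[t],\\
v_i[t+1]&=v_i[t]+h\sum_{j}a_{ij}\,(v_j[t]-v_i[t])+hH_i[t].
\end{aligned}
\end{equation}
The noise is uniform or Gaussian, and is independent from one step to the next. The weights are
\[
a_{ij}=a(\|x_i[t]-x_j[t]\|),\qquad a(\ell)=\frac{K}{(1+\ell)^\al},\qquad K>0,\ \al\ge0.
\]
Exact alignment is impossible under such noise. One asks instead for \emph{$\nu$-nearly-alignment}: the vector of velocities should come within distance $\nu$ of an aligned one.

The main theorem of~\cite{CM} gives nearly-alignment within $T_0$ steps with probability at least $\Prob\{\|H\|\le\mathcal H_0\nu\}^{T_0}$. Here $T_0$ and $\mathcal H_0$ depend on the initial state, which is restricted when $\al\ge1$. The bound is the probability that every perturbation is small, so it equals one only for bounded noise that is small in terms of $\nu$ and the initial state. Shang~\cite{Shang} proved bounds of the same form for more general systems. For additive white noise, Ha, Lee and Levy~\cite{HLL} treated weights bounded away from zero, P\'ed\`eches~\cite{Ped} studied ergodicity, and Ahni, Jabir and Tugaut~\cite{AJT} found exit laws in the presence of friction and confinement. Cattiaux, Delebecque and P\'ed\`eches~\cite{CDP} compare many stochastic versions of the model. Noise that vanishes at consensus behaves differently; see~\cite{TLY,HWWZ}. The time to approximate consensus has also been studied for noisy opinion dynamics~\cite{SJYC}.

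To our knowledge, none of this work determines when nearly-alignment in~\eqref{D} is certain. Without noise, in continuous time, every flock aligns exactly when $\al\le1$~\cite{CS,HL}. We show that with noise the threshold is smaller and depends on the number of birds. Theorems~\ref{th:main} and~\ref{th:finite} give the precise form of the following.

\medskip\noindent{\bf Main result}\quad{\sl
Assume $hkK\le1$. Nearly-alignment has probability one, whatever the initial state, the tolerance $\nu$, the strength $K$ and the size of the noise, if and only if
\[
\al\le\frac{4}{3k+1}.
\]
For larger $\al$ the spread of the velocities tends to infinity almost surely (at $\al=2/3$ we need $K$ to be small). For every $\al$, if $h$ is small, nearly-alignment still occurs quickly outside an event of probability $e^{-c/h}$, under a condition on the initial state which is weaker than that of~\cite{CM} and is void for $\al\le1$.}
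\medskip

Two things are left open. We do not decide the case of $\al=2/3$ with $K$ not small, and we do not treat the continuous time system of~\cite{CM}.

The exponent can be guessed as follows. A flock of diameter $R$ has relative velocities of order $R^{\al/2}$, in a space of dimension $n=3(k-1)$, and takes about $R^{2-2\al}$ steps to double its size. It should be nearly-aligned during $R^{2-2\al-\al n/2}$ of these steps, and this exponent changes sign at $\al=4/(n+4)$. The main difficulty is to show that birds do not linger in small groups, where the weights are much larger.

The proofs adapt several known devices. The variable $x+L_x^{-1}v$ comes from small mass limits with variable friction~\cite{HMVW}. Summing over clusters with rapidly increasing weights is in the spirit of Graf's work on $N$-body scattering~\cite{Graf}. The functional in \S\ref{sec:border} is of Morawetz type~\cite{Mor}, and Section~\ref{sec:finite} uses a stochastic version of the Lyapunov functional of Ha and Liu~\cite{HL}.

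\section{Some preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $k,K,h,\al,\nu$, on the law of the noise, and on auxiliary exponents, but never on the state. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Nearly-alignment and the noise}

Let $V=\{z\in(\R^3)^k\mid\sum_iz_i=0\}$ and $n=\dim V=3(k-1)$. As in~\cite{CM}, we project positions, velocities and noise orthogonally onto $V$ and keep the names $x,v,H$. Then~\eqref{D} becomes the Markov chain
\[
x[t+1]=x[t]+hv[t],\qquad v[t+1]=(\Id-hL_{x[t]})v[t]+hH[t]
\]
on $V\times V$, where $(L_xz)_i=\sum_ja_{ij}z_{ij}$ and $z_{ij}=z_i-z_j$.

\begin{definition}
The flock is \emph{$\nu$-nearly-aligned} when $\|v\|\le\nu$. We denote by $\tau_\nu\le\infty$ the first $t$ at which this happens.
\end{definition}

Before projection, the noise in~\cite{CM} is either \emph{uniform} on the ball $B(0,\sigma)\subset\R^{3k}$ or \emph{Gaussian} with law $N(0,\sigma^2\Id_{3k})$. Both have the following property.
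\begin{itemize}
\item[(N)] The $H[t]$ are i.i.d., have moments of all orders, and have a bounded density on $V$ which is a nonincreasing function of the norm.
\end{itemize}
Under (N) the noise is centered and has covariance $s^2\Id_V$ for some $s>0$.

\subsection{Laplacians}

Write $L=L_x$, $r_{ij}=\|x_{ij}\|$ and $r=\min_{i\ne j}r_{ij}$. For $z\in V$ we have $\langle z,Lz\rangle=\sum_{i<j}a_{ij}\|z_{ij}\|^2$ and $\sum_{i<j}\|z_{ij}\|^2=k\|z\|^2$. Since $r_{ij}\le\sqrt2\|x\|$, it follows that, on $V$,
\begin{equation}\label{eq:spec}
\phi(\|x\|)\,\Id\le L\le ka(r)\,\Id\le kK\,\Id,\qquad\text{where }\phi(\ell)=\frac{kK}{(1+\sqrt2\,\ell)^\al}.
\end{equation}
The inverse $L^{-1}$ is always taken on $V$. The next lemma is the familiar bound for effective resistances.

\begin{lemma}\label{lem:res}
For $z\in V$ we have $\|(L^{-1}z)_{ij}\|\le\sqrt k\,\|z\|/a_{ij}$. If $z_l=-z_m=f$ and the other components of $z$ vanish, then $\|(L^{-1}z)_{ij}\|\le\|f\|\min\{1/a_{ij},1/a_{lm}\}$.
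\end{lemma}

\begin{proof}
View $L$ as a $k\times k$ matrix and let $g^{ij}\in\R^k$ be the solution of $Lg=e_i-e_j$ with zero sum. Then $(L^{-1}z)_{ij}=\sum_lg^{ij}_lz_l$. By the maximum principle, $g=g^{ij}$ is largest at $i$ and smallest at $j$. Also $a_{ij}(g_i-g_j)^2\le\langle g,Lg\rangle=g_i-g_j$. So the entries of $g$, and their differences, are at most $1/a_{ij}$ in absolute value. Finally, $g^{ij}_l-g^{ij}_m=g^{lm}_i-g^{lm}_j$ because $L$ is symmetric.
\end{proof}

\subsection{Subflocks}

A \emph{subflock} is a set $S$ of at least two birds. Let $V_S\subset V$ consist of the vectors vanishing outside $S$, and let $z_S$ be the orthogonal projection of $z$ onto $V_S$. Then $\|z_S\|\asymp\max_{i,j\in S}\|z_{ij}\|$, and $\|z_S\|$ increases with $S$. Put
\[
\rho_S=\|x_S\|,\qquad d_S=\min_{i\in S,\ l\notin S}r_{il},
\]
with $d_S=\infty$ for the whole flock. We write $S+l$ for $S\cup\{l\}$. If $l$ is the outside bird nearest to $S$, then
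\begin{equation}\label{eq:near}
\rho_{S+l}\le C(\rho_S+d_S).
\end{equation}
We call $S$ \emph{isolated} if $d_S\ge\rho_S$. Let $L_S$ be the Laplacian formed with the weights $a_{ij}$, $i,j\in S$, only. If $r\ge1$ then, as in~\eqref{eq:spec}, its spectrum on $V_S$ lies in $[c\rho_S^{-\al},|S|K]$.

\begin{lemma}\label{lem:iso}
Let $r\ge1$ and let $S$ be isolated. There is a symmetric operator $A_S$ on $V_S$, with spectrum in $[c\rho_S^{-\al},kK]$, such that for all $z\in V$
\[
\|(Lz)_S-A_Sz_S\|\le C\rho_S\sum_{l\notin S}\rho_{S+l}^{-1-\al}\|z_{S+l}\|.
\]
\end{lemma}

\begin{proof}
Fix $j\in S$, let $\mu=\sum_{l\notin S}a_{jl}$, and take $A_S=L_S+\mu\Id$. For $i\in S$,
\[
(Lz)_i=(L_Sz)_i+\mu z_i-\sum_{l\notin S}a_{jl}z_l+\sum_{l\notin S}(a_{il}-a_{jl})z_{il}.
\]
The third term does not depend on $i$, so the projection removes it. Isolation gives $\rho_{S+l}\le Cr_{il}$ for all $i\in S$, and therefore $|a_{il}-a_{jl}|\le C\rho_S\rho_{S+l}^{-1-\al}$.
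\end{proof}

\begin{lemma}\label{lem:inv}
Let $r\ge1$, $\al\le2$ and $u=L^{-1}v$. If $\|v_S\|\le\La\rho_S^{\al/2}$ for all $S$, then $\|u_S\|\le C\La\rho_S^{3\al/2}$ for all $S$.
\end{lemma}

\begin{proof}
We use downward induction on $|S|$. If $S$ is not isolated, the claim follows from $\|u_S\|\le\|u_{S+l}\|$ and~\eqref{eq:near}. If $S$ is isolated, as the whole flock is, Lemma~\ref{lem:iso} gives
\[
c\rho_S^{-\al}\|u_S\|\le\|v_S\|+C\La\rho_S\sum_{l\notin S}\rho_{S+l}^{\al/2-1}\le C\La\rho_S^{\al/2}.\qedhere
\]
\end{proof}

\section{Unbounded time}

\subsection{Statement of the result}

\begin{theorem}\label{th:main}
Let $hkK\le1$, let the noise in~\eqref{D} satisfy {\rm(N)}, and put $\al_k=4/(3k+1)$. The following hold for every initial state.
\begin{description}
\item[(i)] If $\al\le\al_k$ then, almost surely, for every $\nu>0$ the flock is $\nu$-nearly-aligned infinitely often.
\item[(ii)] If $\al>\al_k$ and $\al\ne2/3$, then $\|v[t]\|\to\infty$ almost surely.
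\item[(iii)] If $\al=2/3$ and $K\le K_0$, then $\|v[t]\|\to\infty$ almost surely. Here $K_0>0$ depends only on $k$, $h$ and the law of the noise.
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
Fix $k$, $h$ and a noise satisfying {\rm(N)}.
\begin{description}
\item[(a)] The equality $\Prob\{\tau_\nu<\infty\}=1$ holds for all $K\le1/(hk)$, all $\nu>0$ and all initial states if and only if $\al\le\al_k$.
\item[(b)] Let the noise be Gaussian and $\al\neq2/3$. Fix any $K\le1/(hk)$, any initial state and any $0<\nu<\|v[0]\|$. Then $\Prob\{\tau_\nu<\infty\}=1$ if and only if $\al\le\al_k$.
\end{description}
\end{corollary}

\begin{remark}
The size of the noise plays no role in (i) and (ii). The threshold is $4/7$ for two birds and $2/5$ for three, and it tends to zero as the flock grows.
\end{remark}

Replacing $v,K,H$ by $hv,hK,h^2H$, we assume for the rest of this section that $h=1$. Thus $0\le L\le\Id$. In one-step computations the state $(x,v)$ is fixed, and a superscript $+$ marks values at the next state $x^+=x+v$, $v^+=v-Lv+H$. Note that $x^+$ is not random.

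\subsection{Slowly decaying weights}

We first show that the interaction can only help the velocities to reach a ball.

\begin{lemma}\label{lem:hit}
Given $A,\nu>0$ there are $m_0\ge1$ and $c>0$ such that $\Prob\{\tau_\nu\le m\}\ge cm^{1-n/2}$ whenever $m\ge m_0$ and $\|v[0]\|\le A\sqrt m$, whatever $x[0]$ is.
\end{lemma}

\begin{proof}
Let $f$ be the density of $H$. Let $g_m(v)$ be the probability that the random walk with steps $H[t]$, started at $v$, visits $\mathcal B=\{\|z\|\le\nu\}$ by time $m$. Then $g_0=1_{\mathcal B}$ and $g_{m+1}=\max\{g_0,g_m*f\}$.

A convolution of two nonnegative, radially nonincreasing functions is radially nonincreasing. Indeed, this is clear for indicators of centered balls and follows in general by superposition (it is a case of Anderson's inequality~\cite{And}). So $g_m$ and $g_m*f$ are radially nonincreasing. Since $\|v-Lv\|\le\|v\|$, we get $\Ex g_m(v^+)\ge(g_m*f)(v)$. Induction on $m$ now gives $\Prob\{\tau_\nu\le m\}\ge g_m(v[0])$ for every initial state.

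As $f$ is bounded, the local limit theorem~\cite[Theorem~19.1]{BR} says that the density of $t^{-1/2}\sum_{j<t}H[j]$ converges uniformly to that of $N(0,s^2\Id_V)$. Hence the expected number of visits of the walk to $\mathcal B$ during $[m/2,m]$ is at least $cm^{1-n/2}$. From any starting point, the expected total number of visits is at most $1+C\sum_{t\ge1} t^{-n/2}<\infty$. By the strong Markov property, $g_m(v[0])$ is at least the quotient of these two bounds.
\end{proof}

Next we bound the growth of the flock by a virial inequality. Let
\[
U(x)=\sum_{i<j}\int_0^{r_{ij}}\ell\,a(\ell)\,d\ell,\qquad Z=U(x)+\langle x,v\rangle .
\]

\begin{lemma}\label{lem:virial}
Let $R>\|x[0]\|$ and let $\zeta$ be the first $t$ with $\|x[t]\|>R$. For integers $T\ge1+\|v[0]\|^2+|Z[0]|$,
\[
\Prob\{\zeta\le T\}\le\frac{CT}{\phi(R)^2R^2}.
\]
\end{lemma}

\begin{proof}
Put $\phi=\phi(R)\le1$ and $\theta=\min\{T,\zeta\}$. Before $\zeta$ we have
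\begin{equation}\label{eq:energy}
\Ex\|v^+\|^2\le(1-\phi)\|v\|^2+ns^2 .
\end{equation}
Summing, $\Ex\|v[\theta]\|^2+\phi\,\Ex\sum_{t<\theta}\|v[t]\|^2\le CT$.

We have $\nabla U(x)=L_xx$ and, since $a'\le0$, $\nabla^2U(x)\le L_x\le\Id$. Therefore
\[
\Ex Z^+-Z=U(x+v)-U(x)-\langle Lx,v\rangle+\|v\|^2-\langle v,Lv\rangle\le\tfrac32\|v\|^2,
\]
and so $\Ex Z[\theta]\le CT/\phi$.

The function $U$ increases along rays and $U(x)\ge\frac12\langle x,L_xx\rangle$. With $X=\min\{\|x[\theta]\|,R\}$ this gives $U(x[\theta])\ge\phi X^2/2$. Also $\|x[\theta]\|\le X+\|v[\theta-1]\|$. Hence
\[
Z[\theta]\ge\frac\phi4X^2-\frac2\phi\|v[\theta]\|^2-\|v[\theta-1]\|^2 .
\]
Taking expectations yields $\phi\,\Ex X^2\le CT/\phi$. Finally, $X=R$ when $\zeta\le T$.
\end{proof}

\begin{proposition}\label{prop:rec}
If $\al\le\al_k$ and $\nu>0$, then $\Prob\{\tau_\nu<\infty\}\ge c$ for every initial state.
\end{proposition}

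\begin{proof}
We may suppose that $\Prob\{\tau_\nu<\infty\}\le1/4$. Let $A^2=8ns^2$ and take $m_0$ from Lemma~\ref{lem:hit}. For a small constant $c_0$, and for $R$ large in terms of the initial state, put
\[
\phi=\phi(R),\qquad T=\lfloor c_0\phi^2R^2\rfloor,\qquad m=\lceil m_0/\phi\rceil .
\]
Since $\al<2/3$, the quantities $T$, $\phi T$ and $T/m$ tend to infinity with $R$. By Lemma~\ref{lem:virial} we can choose $c_0$, independently of the initial state, so that $\Prob\{\zeta\le T\}\le1/4$. For $t\ge T/2$, \eqref{eq:energy} gives
\[
\Ex\big(\|v[t]\|^2;\ \zeta>t\big)\le(1-\phi)^t\|v[0]\|^2+ns^2/\phi\le A^2m/4 .
\]
So the event $\{\tau_\nu>t,\ \|v[t]\|\le A\sqrt m\}$ has probability at least $1/4$ for each $t\in[T/2,T]$. By Lemma~\ref{lem:hit}, $\Prob\{t<\tau_\nu\le t+m\}\ge cm^{1-n/2}$ for these $t$. Summing over the multiples of $m$ we obtain
\[
\Prob\{\tau_\nu<\infty\}\ge cTm^{-n/2}\ge cR^{2-2\al-\al n/2}.
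\]
The exponent is nonnegative because $\al\le\al_k=4/(n+4)$.
\end{proof}

\subsection{Separation of the birds for $\al<2/3$}

The goal of this subsection and the next is the following.

\begin{proposition}\label{prop:sep}
Assume either that $0<\al<2/3$ and $0<\gamma<1/(2-2\al)$, or that $\al>2/3$ and $0<\gamma<3/2$. There is $D\ge1$ such that, for every initial state with $\|v[0]\|\le1$ and $r[0]\ge D^2$,
\[
\Prob\{r[t]\ge(D+t)^\gamma\text{ for all }t\ge0\}\ge\tfrac12 .
\]
\end{proposition}

For now let $0<\al<2/3$. Define
\[
\beta=2-2\al,\qquad p=\frac{2-\al}4,\qquad\omega=\min\Big\{\al,\,1-\frac{3\al}2\Big\},
\]
and note that $0<\omega\le1-\al$. Let $N_2=0$, $N_{m+1}=3(N_m+3)/\omega$ and $N=N_k$. We call a state \emph{$\La$-regular} if $r^\omega\ge\La^{N+5}$ and
\begin{equation}\label{eq:reg}
Y_S:=\|v_S\|\,\rho_S^{-\al/2}\le\La^{1/|S|}\qquad\text{for every subflock }S.
\end{equation}
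Below, $\La$ is larger than a suitable constant, and $c,C$ do not depend on it. Put
\[
u=L^{-1}v,\qquad y=x+u.
\]
In a $\La$-regular state, Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:uv}
\|v_{ij}\|\le C\La r_{ij}^{\al/2},\qquad\|u_{ij}\|\le C\La r_{ij}^{3\al/2}.
\end{equation}
Both bounds are at most $C\La r^{-\omega}r_{ij}\le r_{ij}/2$. Hence $\|y_{ij}\|\asymp r_{ij}^+\asymp r_{ij}$ and $a_{ij}^+\asymp r_{ij}^{-\al}$.

The first lemma will show that~\eqref{eq:reg} persists.

\begin{lemma}\label{lem:vel}
Fix an integer $q\ge1$. In a $\La$-regular state with $\La$ large, every subflock $S$ of size $m$ satisfies
\[
\Ex(Y_S^+)^{2q}\le Y_S^{2q}+C\La^{2q/(m+1)}.
\]
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant. By~\eqref{eq:uv}, $\|Lv\|\le C\La r^{-\al/2}\le1$, so $\|v_S^+\|\le\|v_S\|+1+\|H\|$. This proves the claim when $Y_S\le C_1\La^{1/(m+1)}$.

Suppose that $Y_S>C_1\La^{1/(m+1)}$. Then $S$ is isolated, since otherwise~\eqref{eq:near} would give $Y_S\le CY_{S+l}\le C\La^{1/(m+1)}$. Let $w=(v-Lv)_S$. By Lemma~\ref{lem:iso}, and by~\eqref{eq:reg} for the sets $S+l$,
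\[
\|w\|\le(1-c\rho_S^{-\al})\|v_S\|+C\La^{1/(m+1)}\rho_S^{-\al/2}\le\Big(1-\frac c2\rho_S^{-\al}\Big)\|v_S\|.
\]
As $H$ is centered, $\Ex\|w+H_S\|^{2q}\le\|w\|^{2q}+C(\|w\|^{2q-2}+1)$. Moreover $\|v_S\|^{-2}=Y_S^{-2}\rho_S^{-\al}$ and $|\rho_S^+/\rho_S-1|\le\|v_S\|/\rho_S\le C\La r^{-\omega}\rho_S^{-\al}$. Therefore
\[
\Ex(Y_S^+)^{2q}\le Y_S^{2q}\Big(1-\frac c2\rho_S^{-\al}+CY_S^{-2}\rho_S^{-\al}\Big)\big(1+C\La^{-1}\rho_S^{-\al}\big)\le Y_S^{2q}.\qedhere
\]
\end{proof}

We measure the size of a subflock by
\[
Q_S=\sum_{i<j\text{ in }S}\big(a_{ij}\|y_{ij}\|^2+\Gamma(r_{ij})\big),\qquad\Gamma(\rho)=-\int_0^\rho a'(\ell)\,\ell^2\,d\ell .
\]
For $\rho\ge1$ we have $\Gamma(\rho)\asymp\rho^{2-\al}$. So $Q_S\asymp\rho_S^{2-\al}=\rho_S^{4p}$ in a regular state. The next lemma says that $Q_S^{-1/4}$ decreases on average, up to an error caused mainly by birds outside $S$.

\begin{lemma}\label{lem:Q}
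In a $\La$-regular state with $\La$ large, every subflock $S$ satisfies
\[
\Ex(Q_S^+)^{-1/4}-Q_S^{-1/4}\le\rho_S^{-5p}\Big(-c\,r^{2\al}\rho_S^{-\al}+C\La^2\rho_S\,r^{\al-1}(r/d_S)^\omega+C\La^4\rho_S^\al r^{-\omega}\Big).
\]
\end{lemma}

\begin{proof}
From $v^+=L(u-v)+H$ we get
\[
y^+=y+b+(L^+)^{-1}H,\qquad\text{where } L^+b=-(L^+-L)(u-v).
\]
Let $\bar Q_S$ be the value of $Q_S^+$ for $H=0$. We compare first $\bar Q_S$ with $Q_S$, and then $Q_S^+$ with $\bar Q_S$.

\smallskip\emph{The step without noise.} Put
\[
f^{ij}=(a_{ij}^+-a_{ij})(u-v)_{ij},\qquad J^{ij}=a_{ij}^+b_{ij}+f^{ij}.
\]
Then $J^{ij}=-J^{ji}$, and the equation for $b$ says that $\sum_jJ^{ij}=0$ for each $i$. By~\eqref{eq:uv},
\begin{equation}\label{eq:da}
|a_{ij}^+-a_{ij}|\le C\La r_{ij}^{-1-\al/2},\qquad\|f^{ij}\|\le C\La^2r_{ij}^{\al-1}.
\end{equation}
The vector $(L^+-L)(u-v)$ is a sum, over pairs $l<m$, of vectors with components $f^{lm}$ at $l$ and $-f^{lm}$ at $m$. So Lemma~\ref{lem:res}, applied to $L^+$, gives
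\begin{equation}\label{eq:J}
a_{ij}^+\|b_{ij}\|+\|f^{ij}\|\le C\La^2\sum_{l<m}\min\Big\{1,\frac{r_{lm}}{r_{ij}}\Big\}^{\al}r_{lm}^{\al-1}\le C\La^2r^{\al-1}\Big(\frac r{r_{ij}}\Big)^\omega .
\end{equation}
The last step uses $\omega\le\al$ and $\omega+\al-1\le0$.

By the mean value theorem, $\Gamma(r_{ij}^+)-\Gamma(r_{ij})=-(a_{ij}^+-a_{ij})\ell^2$ for some $\ell$ with $|\ell-r_{ij}|\le\|v_{ij}\|$. The pair $i,j$ therefore contributes
\[
2a_{ij}^+\langle y_{ij},b_{ij}\rangle+a_{ij}^+\|b_{ij}\|^2+(a_{ij}^+-a_{ij})\big(\|y_{ij}\|^2-\ell^2\big)
\]
to $\bar Q_S-Q_S$. Here
\[
\|y_{ij}\|^2-\ell^2=2\langle y_{ij},(u-v)_{ij}\rangle+O\big(\|u_{ij}\|^2+r_{ij}\|v_{ij}\|\big).
\]
By \eqref{eq:uv}, \eqref{eq:da} and~\eqref{eq:J}, the contribution equals $2\langle y_{ij},J^{ij}\rangle$ up to an error at most
\[
C\big(\La^4r_{ij}^\al r^{2\al-2}+\La^3r_{ij}^{5\al/2-1}+\La^2\big)\le C\La^4r_{ij}^\al r^{-\omega}.
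\]
Since $\sum_jJ^{ij}=0$, the main terms can be rewritten using only the pairs that leave $S$:
\[
\sum_{i<j\text{ in }S}\langle y_{ij},J^{ij}\rangle=\sum_{i,j\in S}\langle(y_S)_i,J^{ij}\rangle=-\sum_{i\in S,\ l\notin S}\langle(y_S)_i,J^{il}\rangle .
\]
Using~\eqref{eq:J} once more we obtain
\begin{equation}\label{eq:det}
|\bar Q_S-Q_S|\le C\La^2\rho_S\,r^{\al-1}(r/d_S)^\omega+C\La^4\rho_S^\al r^{-\omega}.
\end{equation}
The right side is at most $C\La^4r^{-\beta}\rho_S^{4p}\le C\La^{-1}\rho_S^{4p}$. Hence $\bar Q_S\asymp\rho_S^{4p}$ and
\begin{equation}\label{eq:det2}
\bar Q_S^{-1/4}-Q_S^{-1/4}\le C\rho_S^{-5p}|\bar Q_S-Q_S|.
\end{equation}

\emph{The noise.} Let $M=(L_S^+)^{1/2}(L^+)^{-1}$ and $w=(L_S^+)^{1/2}(y+b)$. Then $(Q_S^+)^{-1/4}=g(w+MH)$, where
\[
g(z)=\Big(\|z\|^2+\sum_{i<j\text{ in }S}\Gamma(r_{ij}^+)\Big)^{-1/4}.
\]
The sum here is at least $c\bar Q_S$, so the third derivatives of $g$ are bounded everywhere by $C\bar Q_S^{-7/4}$. Taylor's formula and $\|w\|^2\le\bar Q_S$ give
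\[
\Ex g(w+MH)-g(w)\le\frac{s^2}4\bar Q_S^{-5/4}\Big(-\operatorname{tr}M^TM+\frac52\|M\|^2\Big)+C\|M\|^3\bar Q_S^{-7/4}.
\]
The operator $M$ acts separately, and in the same way, on each of the three spatial coordinates. Consequently $\operatorname{tr}M^TM\ge3\|M\|^2$. By Lemma~\ref{lem:res},
\[
\|Mz\|^2=\sum_{i<j\text{ in }S}a_{ij}^+\|((L^+)^{-1}z)_{ij}\|^2\le C\rho_S^\al\|z\|^2 .
\]
So $\|M\|\bar Q_S^{-1/2}\le C\rho_S^{\al-1}$ is small, and the cubic term is absorbed. In the other direction, $\|M\|^2\ge\|L_S^+\|/\|L^+\|^2\ge c\rho_S^{-\al}r^{2\al}$. Thus
\[
\Ex(Q_S^+)^{-1/4}-\bar Q_S^{-1/4}\le-c\,\rho_S^{-5p}\,r^{2\al}\rho_S^{-\al}.
\]
Together with~\eqref{eq:det} and~\eqref{eq:det2}, this proves the lemma.
\end{proof}

The error for $S$ matters only when some outside bird is close to $S$. A larger subflock can then compensate for it. Define
\[
F_\La=\sum_S\La^{N_{|S|}}Q_S^{-1/4}.
\]

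\begin{lemma}\label{lem:F}
In a $\La$-regular state with $\La$ large,
\[
cr^{-p}\le F_\La\le C\La^Nr^{-p}\qquad\text{and}\qquad\Ex F_\La^+-F_\La\le-cr^{-p-\beta}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $Q_S\asymp\rho_S^{4p}$. For the second, put $\lambda_S=\rho_S/r\ge1/\sqrt2$ and $\lambda_m=\min_{|S|=m}\lambda_S$. Thus $\lambda_2=1/\sqrt2$, and we set $\lambda_{k+1}=\infty$. By~\eqref{eq:near}, $\lambda_Sd_S/r\ge c\lambda_{|S|+1}$. Note also that
\[
\al-5p=-p-\beta,\qquad5p+\al\le3,\qquad5p-1\ge\omega .
\]
Summing Lemma~\ref{lem:Q} over $S$ we therefore get
\[
r^{p+\beta}\big(\Ex F_\La^+-F_\La\big)\le\sum_{m=2}^k\La^{N_m}\big(-c\lambda_m^{-3}+C\La^2\lambda_{m+1}^{-\omega}+C\La^4r^{-\omega}\big).
\]
The inequality $X\le1+X^{3/\omega}$, with $X=\La^{N_m+3}\lambda_{m+1}^{-\omega}$, gives
\[
\La^{N_m+2}\lambda_{m+1}^{-\omega}\le\La^{-1}\big(1+\La^{N_{m+1}}\lambda_{m+1}^{-3}\big).
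\]
Since $\La^{N+4}r^{-\omega}\le\La^{-1}$, the sum is at most $C\La^{-1}-(c-C\La^{-1})\sum_{m=2}^k\La^{N_m}\lambda_m^{-3}$. For large $\La$, the term $m=2$ makes this smaller than a negative constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep} for $\al<2/3$]
Let $T_t=D+t$ and $\La_t=T_t^\eps$. As $\gamma<1/\beta<2$, we can fix $\eps>0$ so small that
\[
(N+5)\eps<\gamma\omega,\qquad(N+1)\eps\le p\Big(\frac{1-N\eps}\beta-\gamma\Big),\qquad N\eps<(2-\gamma)p .
\]
Let $\zeta$ be the first $t$ at which either $r[t]<T_t^\gamma$ or~\eqref{eq:reg} fails with $\La=\La_t$. For large $D$ we have $\zeta\ge1$, and the state is $\La_t$-regular for $t<\zeta$. We show that $\Prob\{\zeta<\infty\}\to0$ as $D\to\infty$, uniformly in the initial state.

For $|S|=m$, Lemma~\ref{lem:vel} gives $\Ex\,Y_S[t\wedge\zeta]^{2q}\le1+Ct\La_t^{2q/(m+1)}$. If $q$ is fixed large enough, Markov's inequality yields
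\[
\Prob\{\zeta=t,\ Y_S[t]>\La_t^{1/m}\}\le CT_t^{1-2q\eps/(m(m+1))}\le CT_t^{-2}.
\]
So the probability that $\zeta<\infty$ and~\eqref{eq:reg} fails at $\zeta$ is at most $C/D$.

Next let $G_t=T_t^{\gamma p}F_{\La_t}(x[t],v[t])$. From $t$ to $t+1$, each coefficient $T_t^{\gamma p}\La_t^{N_m}$ grows by a factor at most $1+C/T_t$. For $t<\zeta$, Lemma~\ref{lem:F} bounds the conditional expectation of $G_{t+1}-G_t$ by
\[
T_t^{\gamma p}\,r[t]^{-p}\big(CT_t^{N\eps-1}-c\,r[t]^{-\beta}\big).
\]
This is positive only if $r[t]\ge cT_t^{(1-N\eps)/\beta}$, so it never exceeds $CT_t^{-1-\eps}$. By Fatou's lemma,
\[
\Ex(G_\zeta;\ \zeta<\infty)\le G_0+CD^{-\eps}\le CD^{N\eps-(2-\gamma)p}+CD^{-\eps}\longrightarrow0 .
\]
Suppose that $\zeta<\infty$ and that~\eqref{eq:reg} holds at $\zeta$. Since $r[\zeta]\ge r[\zeta-1]/2$, the state at $\zeta$ is still $\La_\zeta$-regular. Since $r[\zeta]<T_\zeta^\gamma$, Lemma~\ref{lem:F} gives $G_\zeta\ge c$. So the probability of this event also tends to zero.
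\end{proof}

\subsection{Separation of the birds for $\al>2/3$}

In this range the flock stays close to the motion without interaction.

\begin{proof}[Proof of Proposition~\ref{prop:sep} for $\al>2/3$]
Let $\al'=\min\{\al,1\}$ and $T_t=D+t$. Increasing $\gamma$ if necessary, we may assume that $\gamma>1$ and that, for some $\eps\in(0,1/2)$,
\[
(1+\al')\gamma>\tfrac52+\eps,\qquad2\gamma+\eps<3 .
\]
Let $(\bar x,\bar v)$ be the solution with $K=0$, with the same noise and the same initial state. For every integer $q\ge1$ we have $\Ex\|\bar v[t]\|^{2q}\le C_qT_t^q$. Hence the event
\[
\mathcal E=\{\|\bar v[t]\|\le T_t^{1/2+\eps}\text{ for all }t\}
\]
has probability tending to one as $D\to\infty$. This limit, like the one below, is uniform in the initial state. On $\mathcal E$, for large $D$ and $t\le D$, we have $\|\bar x_{ij}[t]\|\ge D^2-CD^{3/2+\eps}\ge2T_t^\gamma$.

Now let $t>D$. The vector $\bar x_{ij}[t]$ is a constant plus $\sum_{l<t}(t-1-l)H_{ij}[l]$. By (N), the density of $H$ is at most $C(1+\|z\|)^{-n}$, so $H_{ij}$ has a bounded density on $\R^3$. Its characteristic function $\chi$ is thus square integrable and satisfies $|\chi(\xi)|\le e^{-c\min\{\|\xi\|^2,1\}}$. It follows that $\int|\chi|^m\le Cm^{-3/2}$ for $m\ge2$. Apply Fourier inversion, and H\"older's inequality to $\lfloor t/3\rfloor$ summands whose coefficients are at least $t/2$. This shows that the density of $\bar x_{ij}[t]$ is at most $Ct^{-9/2}$.

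On $\mathcal E$, if $\|\bar x_{ij}[t]\|<2T_t^\gamma$ for some $t>D$, then $\|\bar x_{ij}[t']\|\le C_1T_{t'}^\gamma$ whenever $0\le t'-t\le T_t^{\gamma-1/2-\eps}$, for a constant $C_1$. In that case
\[
\sum_{t'>D}T_{t'}^{1/2+\eps-\gamma}\,1\{\|\bar x_{ij}[t']\|\le C_1T_{t'}^\gamma\}\ge c .
\]
The expectation of this sum is at most $C\sum_{t>D}t^{2\gamma-4+\eps}$, which tends to zero. So for large $D$, with probability at least $1/2$, the event $\mathcal E$ holds and $\|\bar x_{ij}[t]\|\ge2T_t^\gamma$ for all $i\ne j$ and all $t$.

On this event we prove $r[t]\ge T_t^\gamma$ by induction on $t$. The difference $e=v-\bar v$ satisfies $e^+=(\Id-L)e-L\bar v$. If the claim holds before time $t$, then~\eqref{eq:spec} gives, for $t'\le t$,
\[
\|e[t']\|\le C\sum_{l<t}T_l^{1/2+\eps-\al'\gamma}\le CT_t^{3/2+\eps-\al'\gamma}.
\]
Hence $\|x[t]-\bar x[t]\|\le CT_t^{5/2+\eps-\al'\gamma}\le T_t^\gamma/2$ for large $D$, and the claim holds at $t$.
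\end{proof}

\subsection{Weak interaction and the case $\al=2/3$}\label{sec:border}

In this subsection the constants do not depend on $K$. We begin with a Lyapunov function for the velocities, valid for every $\al$.

\begin{lemma}\label{lem:W}
Let $1<q<n/2$. There is $A\ge1$ such that $W(z)=(A+\|z\|^2)^{1/2}$ and $g=W^{2-2q}$ satisfy, in every state,
\begin{equation}\label{eq:W1}
\Ex g(v^+)-g(v)\le-cW(v)^{-2q}+C\|L\|^q .
\end{equation}
If $\|L\|\le1/2$, then also
\begin{equation}\label{eq:W2}
\Ex g(v^+)-g(v)\le-cW(v)^{-2q}+CW(v)^{1-2q}\|Lv\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\operatorname{tr}\nabla^2g\le-(2q-2)(n-2q)W^{-2q}$. Expand $g(z+H)$ to second order at $z$. The remainder is at most $C\|H\|^3W(z)^{-2q-1}$ if $\|H\|\le W(z)/2$. Otherwise it is at most $C\|H\|^2\le C\|H\|^{2q+3}W(z)^{-2q-1}$. These constants do not depend on $A$. For large $A$ we obtain $\Ex g(z+H)\le g(z)-cW(z)^{-2q}$.

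Take $z=v-Lv$, so that $W(z)\le W(v)$. If $\|L\|\le1/2$, the mean value theorem gives~\eqref{eq:W2}. Then~\eqref{eq:W1} follows from $\|Lv\|\le\|L\|W(v)$ and Young's inequality. If $\|L\|>1/2$, then~\eqref{eq:W1} follows from $g\le1$.
\end{proof}

For $\al=2/3$ and small $K$, the accumulated interaction can be bounded without knowing where the birds are.

\begin{lemma}\label{lem:mor}
Let $\al=2/3$ and let $K$ be small enough. For every initial state and every bounded stopping time $\theta$,
\[
\Ex\sum_{t<\theta}\|L_{x[t]}v[t]\|\le CK\,\Ex\big(\|v[0]\|+\|v[\theta]\|+\|x[\theta]-x[0]\|^{1/3}\big).
\]
\end{lemma}

\begin{proof}
For $z,w\in\R^3$ let $\Psi(z)=z(1+\|z\|^2)^{-1/3}$ and
\[
\psi_1(z,w)=\|z+w\|-\|z\|,\qquad\psi_2(z,w)=\|w+\Psi(z)\| .
\]
Both functions are convex and $1$-Lipschitz in $w$. By the triangle inequality,
\[
\psi_1(z+w,w)-\psi_1(z,w)=\|z+2w\|+\|z\|-2\|z+w\|\ge2\max\{0,\|w\|-\|z+w\|\}.
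\]
Next, $\Psi(z+w)-\Psi(z)=Bw$, where $B$ is symmetric with spectrum in $[b/3,b]$ and
\[
b=\int_0^1(1+\|z+\ell w\|^2)^{-1/3}d\ell\asymp(1+\|z\|+\|w\|)^{-2/3}.
\]
In particular, $\Psi$ is H\"older continuous with exponent $1/3$. If $\|w\|\ge6\|z\|^{1/3}$, then $\|\Psi(z)\|\le\|w\|/6$, and convexity of the norm gives $\psi_2(z+w,w)-\psi_2(z,w)\ge b\|w\|/7$. Otherwise $b\|w\|\le C/(1+\|w\|)$. In both cases
\[
\psi_2(z+w,w)-\psi_2(z,w)\ge\frac{b\|w\|}7-\frac C{1+\|w\|}.
\]
Finally, the average of $\|w+\cdot\|$ over a centered sphere of radius $\ell$ is $\|w\|+\ell^2/(3\|w\|)$ for $\ell\le\|w\|$, and it increases with $\ell$. As $H_{ij}$ is rotation invariant, it follows that $\Ex\|w+H_{ij}\|\ge\|w\|+c/(1+\|w\|)$.

Let $\psi=\psi_1+\psi_2+C_1\|w\|$ with $C_1$ large. We use the gain of $\psi_1$ when $\|z+w\|\le\|w\|/2$, and that of $\psi_2$ otherwise. With Jensen's inequality this gives
\[
\Ex\psi(z+w,w+H_{ij})-\psi(z,w)\ge c\,(1+\|z+w\|)^{-2/3}(1+\|w\|).
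\]
Put $\Phi=\sum_{i<j}\psi(x_{ij},v_{ij})$ and $I=\sum_{i<j}(1+r_{ij})^{-2/3}\|v_{ij}\|$, so that $\|Lv\|\le CKI$. Since $\psi$ is Lipschitz in $w$ and $\Ex\|v_{ij}^+\|\le\|v_{ij}\|+C+C\|Lv\|$, we get
\[
\Ex\Phi^+-\Phi\ge c\,\Ex I^+-CKI .
\]
Sum over $t<\theta$. For small $K$ this yields $\Ex\sum_{t<\theta}I[t]\le C\,\Ex|\Phi[\theta]-\Phi[0]|+CI[0]$. The lemma follows from $I\le C\|v\|$, $|\psi_1|\le\|w\|$ and the H\"older continuity of $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We use L\'evy's zero-one law: for an event $\mathcal A$ determined by the trajectory, the conditional probability of $\mathcal A$ given the first $t$ steps tends to $1_{\mathcal A}$ almost surely.

\medskip\noindent{\bf(i)}\quad Fix $\nu$ and $t_0$. By Proposition~\ref{prop:rec} and the Markov property, the conditional probability of being $\nu$-nearly-aligned at some time $t\ge t_0$ never falls below $c$. So this event has probability one. Now let $t_0$ and $1/\nu$ range over the positive integers.

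\medskip\noindent{\bf(ii)}\quad Let $\mathcal A=\{\|v[t]\|\to\infty\}$. We can choose $\gamma$ as in Proposition~\ref{prop:sep}, and $q\in(1,n/2)$, with $\al\gamma q>1$. For $\al<2/3$ this requires $\al n>4-4\al$, which is the hypothesis $\al>\al_k$. For $\al>2/3$ it requires $3\al n>4$, which always holds.

Suppose first that $\|v[0]\|\le1$ and $r[0]\ge D^2$. Let $\zeta$ be the first $t$ with $r[t]<(D+t)^\gamma$. By~\eqref{eq:W1} and~\eqref{eq:spec},
\[
\Ex\sum_{t<\zeta}W(v[t])^{-2q}\le C+C\sum_t(D+t)^{-\al\gamma q}<\infty .
\]
So $\mathcal A$ holds almost surely on $\{\zeta=\infty\}$, and $\Prob(\mathcal A)\ge1/2$ by Proposition~\ref{prop:sep}.

Suppose now only that $\|v[0]\|\le\nu$. We claim that a state of the above kind is reached with a probability bounded below independently of the initial state. Choose $\delta\le1/2$ such that the density of $H$ is bounded away from zero on $B(0,4\delta)$. Since $\|v-Lv\|\le\|v\|$, at each step the event $\|v^+\|\le\max\{\|v\|-\delta,\delta\}$ has probability at least $c$. After $\lceil\nu/\delta\rceil$ such steps, $\|v\|\le\delta$.

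At that moment, label the birds in increasing order of the first coordinate of their positions. Take $z\in V$ of norm $\delta$ with $z_{i+1}-z_i=(4\delta',0,0)$ for all $i$; this determines $\delta'\in(0,\delta)$. As long as $\|v\|\le2\delta$, the event $\|v^+-z\|\le\delta'$ has probability at least $c$. Such a velocity has norm at most $2\delta\le1$, and it increases each gap between consecutive first coordinates by at least $2\delta'$. A bounded number of these steps gives $r\ge D^2$, which proves the claim.

Thus $\Prob(\mathcal A)\ge c(\nu)>0$ from every state with $\|v\|\le\nu$. Outside $\mathcal A$, there is an integer $\nu$ with $\|v[t]\|\le\nu$ infinitely often, so the conditional probabilities of $\mathcal A$ do not tend to zero. Hence $\Prob(\mathcal A)=1$.

\medskip\noindent{\bf(iii)}\quad The constants are again independent of $K$. Take $q=5/4$ in Lemma~\ref{lem:W}, so that $g=W^{-1/2}$, and let $W_0=W(v[0])$. Let $\theta$ be the first $t$ with $t\ge W_0^2$ or $\|v[t]-v[0]\|\ge W_0/2$. For $t<\theta$ we have $W_0/2\le W(v[t])\le2W_0$. So $\|x[\theta]-x[0]\|\le CW_0^3$. Also $\Ex\|v[\theta]\|^2\le\|v[0]\|^2+ns^2\Ex\theta\le CW_0^2$. Lemma~\ref{lem:mor} gives
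\[
\Ex\sum_{t<\theta}\|L_{x[t]}v[t]\|\le CKW_0 .
\]
Since $\Ex\|\sum_{t<\theta}H[t]\|^2=ns^2\Ex\theta$, it follows that
\[
\tfrac12W_0\Prob\{\theta<W_0^2\}\le\Ex\|v[\theta]-v[0]\|\le C(\Ex\theta)^{1/2}+CKW_0 .
\]
For small $K$ this implies $\Ex\theta\ge cW_0^2$ when $\Prob\{\theta<W_0^2\}\ge1/2$. The same bound is trivial in the other case. Summing~\eqref{eq:W2} we get, for small $K$,
\[
\Ex g(v[\theta])\le g(v[0])-cW_0^{-1/2}+CKW_0^{-1/2}\le(1-c/2)\,g(v[0]).
\]
Repeating the construction from time $\theta$ produces stopping times $\theta_1<\theta_2<\cdots$ with $\sum_j\Ex g(v[\theta_j])<\infty$. So $W(v[\theta_j])\to\infty$ almost surely. As $W(v[t])\ge W(v[\theta_j])/2$ for $\theta_j\le t<\theta_{j+1}$, the proof is complete.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Sufficiency is Theorem~\ref{th:main}(i). For necessity let $\al>\al_k$, and take $K\le K_0$ if $\al=2/3$. Then $\|v[t]\|\to\infty$ almost surely.

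For (a), take $v[0]\ne0$. Each later $v[t]$ has a density, so $\inf_t\|v[t]\|>0$ almost surely. Hence $\Prob\{\tau_\nu<\infty\}\to0$ as $\nu\to0$.

For (b), let $\mathcal G$ be the set of states from which $\tau_\nu=\infty$ with positive probability. For some $T\ge3$ the state at time $T$ lies in $\mathcal G$ with positive probability. The vector $(v[1],\dots,v[T])$ has an everywhere positive density, and the state at time $T$ depends only on $v[1]+\dots+v[T-1]$ and $v[T]$. Take a bounded set of such vectors, of positive measure, leading to $\mathcal G$. It can be translated, preserving these two quantities, so that $\|v[t]\|>\nu$ for $1\le t<T$. The translated set still has positive probability, and therefore $\Prob\{\tau_\nu=\infty\}>0$.
\end{proof}

\section{Bounded time}\label{sec:finite}

A flock whose velocities eventually diverge may still come close to alignment early on. We now estimate the probability of this, returning to the original units with time step $h$.

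\subsection{Statement of the result}

\begin{theorem}\label{th:finite}
Let the noise in~\eqref{D} be uniform or Gaussian with parameter $\sigma$, let $hkK\le3/4$, and let $0<\nu<\|v[0]\|$. Assume that
\begin{equation}\label{eq:cond}
\|v[0]\|-\nu<\int_{\|x[0]\|}^\infty\phi(\ell)\,d\ell,
\end{equation}
which is always true for $\al\le1$. Choose $B>\|x[0]\|$ and $\theta\in(0,1)$ with
\[
\mu:=(1-\theta)\int_{\|x[0]\|}^B\phi(\ell)\,d\ell-\big(\|v[0]\|-\nu\big)>0 .
\]
If $q:=\theta\phi(B)\nu^2/(h\sigma^2)$ is at least $4n$, then for every integer $T\ge0$
\[
\Prob\{\tau_\nu>T\}\le e^{-q\mu/\nu}+\Big(\frac{\|v[0]\|}\nu\,e^{-(1-\theta)h\phi(B)T}\Big)^q .
\]
\end{theorem}

\begin{remark}
We compare with Theorem~1 of~\cite{CM}, using its constants $\mathbf a,\mathbf b,U_0,B_0,T_0$. Each of its three hypotheses gives $U_0-\mathbf b\ge\mathbf aU_0^\al$, and hence $\int_{\|x[0]\|}^{B_0}\phi\ge2\|v[0]\|$. So we may take $B=B_0$ and $\theta=1/4$. We obtain
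\[
\Prob\{\tau_\nu\le\lceil T_0\rceil\}\ge1-e^{-q}-\Big(\frac\nu{\|v[0]\|}\Big)^{q/2}\qquad\text{when }q=\frac{kK\nu^2}{4U_0^\al h\sigma^2}\ge4n .
\]
As $h\to0$ with the other parameters fixed, this tends to one exponentially fast in $1/h$. In the same limit the bound of~\cite{CM} tends to zero, unless the noise is uniform with $\sigma\le\mathcal H_0\nu$.
\end{remark}

\begin{remark}
Condition~\eqref{eq:cond} is the natural limit of such a statement. Consider two birds flying directly apart, without noise and in continuous time. Then $\|v\|+\int_0^{\|x\|}\phi$ is conserved, so they never become $\nu$-nearly-aligned if~\eqref{eq:cond} fails.
\end{remark}

\subsection{Proof of Theorem~\ref{th:finite}}

Let $\ell_t=\|x[0]\|+h\sum_{j<t}\|v[j]\|$, so that $\ell_t\ge\|x[t]\|$. Let $\zeta$ be the first $t$ with $\|v[t]\|\le\nu$ or $\ell_t>B$. This stopping time is bounded, since until then $\ell_t$ grows by at least $h\nu$ per step.

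Fix $t<\zeta$, condition on the past, and write $v=v[t]$ and $\kappa=h\phi(\ell_t)\in[h\phi(B),3/4]$. The definition of $q$ gives $h^2\sigma^2\le\theta\kappa\nu^2/q$. Hence
\[
\Ex\|v^+\|^2\le(1-\kappa)^2\|v\|^2+nh^2\sigma^2\le\big((1-\kappa)^2+\theta\kappa/4\big)\|v\|^2\le(1-\kappa+\theta\kappa/2)^2\|v\|^2 .
\]
The norm $\|v^+\|$ is an $h$-Lipschitz function of the noise. Therefore
\[
\Ex e^{\eta(\|v^+\|-\Ex\|v^+\|)}\le e^{\eta^2h^2\sigma^2/2}\qquad\text{for all }\eta\ge0 .
\]
This is Gaussian concentration in one case and Hoeffding's lemma in the other~\cite[Theorem~5.5 and Lemma~2.2]{BLM}. For $0\le\eta\le q/\nu$ we have $\eta h^2\sigma^2\le\theta\kappa\|v\|$, and so
\begin{equation}\label{eq:step}
\Ex e^{\eta(\|v^+\|-\|v\|)}\le e^{-\eta(1-\theta)\kappa\|v\|}.
\end{equation}

Take first $\eta=q/\nu$. Since $\kappa\|v\|\ge\int_{\ell_t}^{\ell_{t+1}}\phi$, the process
\[
\exp\Big(\frac q\nu\Big(\|v[t]\|-\|v[0]\|+(1-\theta)\int_{\ell_0}^{\ell_t}\phi\Big)\Big),
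\]
stopped at $\zeta$, is a supermartingale starting at one. If $\zeta<\tau_\nu$, its value at $\zeta$ is at least $e^{q\mu/\nu}$. So $\Prob\{\zeta<\tau_\nu\}\le e^{-q\mu/\nu}$.

Now take $\eta=q/\|v\|$ in~\eqref{eq:step} and use $X^q\le e^{q(X-1)}$ with $X=\|v^+\|/\|v\|$. This gives $\Ex\|v^+\|^q\le e^{-q(1-\theta)h\phi(B)}\|v\|^q$ before $\zeta$. Consequently
\[
\nu^q\Prob\{\zeta>T\}\le\|v[0]\|^qe^{-q(1-\theta)h\phi(B)T}.
\]
If $\tau_\nu>T$, then $\zeta<\tau_\nu$ or $\zeta>T$. Adding the two bounds proves the theorem.\qed

{\small
\begin{thebibliography}{99}

\bibitem{AJT} H. Ahni, J.-F. Jabir and J. Tugaut. Freidlin--Wentzell exit-laws for a stochastic Cucker--Smale model. arXiv:2611.20530, 2026.

\bibitem{And} T.W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6:170--176, 1955.

\bibitem{BR} R.N. Bhattacharya and R. Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

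\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CDP} P. Cattiaux, F. Delebecque and L. P\'ed\`eches. Stochastic Cucker--Smale models: old and new. \emph{Ann. Appl. Probab.} 28:3239--3286, 2018.

\bibitem{CM} F. Cucker and E. Mordecki. Flocking in noisy environments. \emph{J. Math. Pures Appl.} 89:278--296, 2008. arXiv:0706.3343.

\bibitem{CS} F. Cucker and S. Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control} 52:852--862, 2007.

\bibitem{Graf} G.M. Graf. Asymptotic completeness for $N$-body short-range quantum systems: a new proof. \emph{Comm. Math. Phys.} 132:73--101, 1990.

\bibitem{HLL} S.-Y. Ha, K. Lee and D. Levy. Emergence of time-asymptotic flocking in a stochastic Cucker--Smale system. \emph{Commun. Math. Sci.} 7:453--469, 2009.

\bibitem{HL} S.-Y. Ha and J.-G. Liu. A simple proof of the Cucker--Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.} 7:297--325, 2009.

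\bibitem{HWWZ} S.-Y. Ha, X. Wang, C. Wu and F. Zeng. Quantitative flocking of Cucker--Smale flocks under time-delay and noise. arXiv:2611.16613, 2026.

\bibitem{HMVW} S. Hottovy, A. McDaniel, G. Volpe and J. Wehr. The Smoluchowski--Kramers limit of stochastic differential equations with arbitrary state-dependent friction. arXiv:1404.2330, 2014.

\bibitem{Mor} C.S. Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. London Ser. A} 306:291--296, 1968.

\bibitem{Ped} L. P\'ed\`eches. Asymptotic properties of various stochastic Cucker--Smale dynamics. \emph{Discrete Contin. Dyn. Syst.} 38:2731--2762, 2018.

\bibitem{Shang} Y. Shang. Emergence in random noisy environments. arXiv:0909.3343, 2009.

\bibitem{SJYC} W. Su, M. Jiang, Y. Yu and G. Chen. Properties of quasi-synchronization time of high-dimensional Hegselmann--Krause dynamics. arXiv:2507.08900, 2025.

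\bibitem{TLY} T.V. Ton, N.T.H. Linh and A. Yagi. Flocking and non-flocking behavior in a stochastic Cucker--Smale system. arXiv:1508.05649, 2015.

\end{thebibliography}
}
\end{document}
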